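\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\title{Exact Inferential Privacy Guarantees under Dobrushin's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When records are correlated, an $\eps$-differentially private computation can change an adversary's odds about one individual by much more than $e^\eps$. Ghosh and Kleinberg bounded this inferential privacy loss for priors that satisfy a multiplicative strengthening of Dobrushin's condition. We show that the classical additive condition suffices, and we determine the worst-case loss under it for every $\eps$. If each record has total influence at most $\alpha<1$ on the others, the optimal bound independent of the population size $n$ is $\ln\frac{(1-\alpha)e^\eps}{1-\alpha e^\eps}$, for $\eps<\ln(1/\alpha)$. The worst-case loss is $\frac12\ln n+O(1)$ at this threshold, and beyond it grows linearly in $n$ at a rate that we compute. A matrix version contains the Ghosh--Kleinberg bound and halves it, and the results extend to $(\eps,\delta)$-privacy.

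We then ask whether Dobrushin's condition can be replaced by the first-order condition that is necessary as $\eps\to0$. It can, with the same optimal formula, for local mechanisms under arbitrary priors and for arbitrary mechanisms under positively affiliated priors. In general it cannot.
\end{abstract}

\section{Introduction}\label{sec:intro}

Differential privacy \cite{DMNS} limits how much the output of a computation depends on any one record. A person's data, however, may also be reflected in the records of her relatives and contacts. An observer who understands these dependencies can learn about her through all of those records at once. A regulator who mandates $\eps$-differential privacy would therefore like to know how far the observer's odds about one individual can move. The logarithm of the largest possible factor is the \emph{inferential privacy} parameter $\nu$. In the worst case it is $\eps$ for independent records and $n\eps$ for $n$ identical ones.

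Ghosh and Kleinberg \cite{GK} proved that weakly correlated records behave like independent ones. They describe the prior by a matrix $\Gamma$ that measures the \emph{factor} by which one record can change the conditional probabilities of another. If $\Gamma$ has spectral norm less than $1$, the vectors of inferential and differential privacy parameters satisfy
\begin{equation}\label{eq:GK}
 \bm\nu\preceq 2(I-\Gamma)^{-1}\bm\eps ,
\end{equation}
where $\preceq$ is the coordinatewise order \cite[Theorem 4.2]{GK}. Their hypothesis is modeled on Dobrushin's condition \cite{Dob,DS}, which measures influence additively, in total variation distance.

\paragraph{Additive and multiplicative influence.}
The two measures differ greatly for rare attributes, which are often the sensitive ones. Suppose that each person, given everyone else, has a certain infection with probability $0.01$ plus one tenth of the infected fraction of the population. One person's additive influence on all the others then totals less than $0.1$. Yet the spectral norm of $\Gamma$ is about $5$ in a large population, so \eqref{eq:GK} does not apply. The norm grows as the infection becomes rarer, and $\Gamma$ has infinite entries as soon as one record can rule out a value of another. Our results show that in this example $\eps=0.1$ guarantees $\nu\le0.112$.

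\paragraph{Our results.}
Theorem~\ref{t:main} determines the worst-case loss over all priors in which each record has total additive influence at most $\alpha<1$. For $\eps<\ln(1/\alpha)$ the optimal guarantee is
\begin{equation}\label{eq:formula}
 1-e^{-\nu}\le\frac{1-e^{-\eps}}{1-\alpha}.
\end{equation}
Equivalently, $e^\nu\le\E e^{\eps G}$, where $G$ is geometric with mean $1/(1-\alpha)$. An individual is thus protected as if she belonged to a group of $G$ identical records. The worst-case loss is $\frac12\ln n+O(1)$ at $\eps=\ln(1/\alpha)$, and is linear in $n$, with an explicit rate, for larger $\eps$.

Theorem~\ref{t:matrix} treats individual privacy parameters and general influence matrices. One special case is \eqref{eq:GK} without the factor $2$ and with spectral radius in place of spectral norm. Corollary~\ref{c:approx} covers $(\eps,\delta)$-differential privacy, which \cite{GK} left open.

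One would like to go further and assume only what is necessary, namely that the slope of $\nu$ at $\eps=0$ is bounded, whichever records the adversary already knows. Theorem~\ref{t:local} proves \eqref{eq:formula} with this slope in place of $1/(1-\alpha)$, provided that either the mechanism is local or the prior is positively affiliated. Theorem~\ref{t:counter} shows that such a proviso is needed: the slope can be arbitrarily close to $1$ while the loss at a prescribed $\eps$ is arbitrarily large.

\paragraph{Techniques.}
Observing the output of a mechanism can create strong dependencies, so the posterior need not satisfy Dobrushin's condition. We show that the posterior of a \emph{worst-case} mechanism nevertheless obeys the inequalities that the condition would supply. The derivative of the worst-case loss in $\eps$ is the Wasserstein distance between two posteriors. Their optimal coupling is supported on pairs of databases for which the privacy constraints hold with equality, and on these pairs the mechanism is rigid enough to be analyzed one record at a time.

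\paragraph{Related work.}
Inferential privacy is an instance of Pufferfish privacy \cite{KM}. The version in which the adversary knows some records is Bayesian differential privacy \cite{YSN}. Song, Wang and Chaudhuri \cite{SWC} calibrate Laplace noise to an $\infty$-Wasserstein distance or to a Markov quilt. Bai et al.\ \cite{Bai} extend the second approach to general mechanisms, obtaining bounds of the form $a+b\eps$ from an influence curve of the prior. Lange et al.\ \cite{Lange} treat independent groups, Gaussian priors and Markov chains. For independent records, approximate privacy was handled in \cite{KS}. We know of no earlier bound on $\nu$ that is independent of $n$ and assumes only the additive condition.

The limit of \eqref{eq:formula} as $\eps\to0$ is a Wasserstein estimate that is well known in the study of spin systems \cite{Dob,Liu,BCC}. Stronger comparisons are available for ferromagnetic Ising models \cite{DSS}, and on bounded-degree graphs such Wasserstein estimates have been used to control small finite perturbations \cite{SS}. Caputo, M\"unch and Salez \cite{CMS} work with Lipschitz constants of logarithms, as we do, under an additional sectional curvature hypothesis.

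Several of our ingredients have precedents. Optimality conditions involving a Kantorovich potential appear in \cite{FGJ}, and curvature is expressed through pairs on which a Lipschitz function is tight in \cite{MW}. The staircase form of extremal mechanisms is familiar from \cite{KOV}, and the coefficient $\tanh J$ below is Birkhoff's \cite{Bir}. Theorem~\ref{t:local} was suggested by the simulation of external fields by random conditioning \cite{CFYZ}.

\section{Defining Inferential Privacy and Influence}\label{sec:def}

Individual $i\in[n]$ holds a record in a finite set $X_i$. The adversary's prior is a distribution $\mu$ on the set of databases $\Omega=\prod_iX_i$. We write $x\sim_i y$ if $x$ and $y$ agree outside coordinate $i$, and $d(x,y)$ for the Hamming distance. The expectation of $f$ under $P$ is $P(f)$, and $\|P-Q\|=\max_A|P(A)-Q(A)|$. We use Kantorovich--Rubinstein duality: on a finite metric space, the maximum of $P(f)-Q(f)$ over $1$-Lipschitz $f$ equals the Wasserstein distance, the least expected distance under a coupling of $P$ and $Q$.

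\paragraph{Differential privacy.}
Let $\bm\eps$ be a vector of positive numbers. Call $p:\Omega\to(0,\infty)$ \emph{$\bm\eps$-smooth} if $p(x)\le e^{\eps_i}p(y)$ whenever $x\sim_iy$. A mechanism $\M$ is \emph{$\bm\eps$-differentially private} if, for every set $S$ of outcomes, the likelihood $p(x)=\Pr(\M(x)\in S)$ is $\bm\eps$-smooth or identically zero. We write $\eps$ when all the $\eps_i$ are equal.

Every smooth function is proportional to such a likelihood. Indeed, scale it so that $p\le\frac12$, and output one bit that equals $1$ with probability $p(x)$. This is private because $p(y)\le p(x)\le\frac12$ implies $\frac{1-p(y)}{1-p(x)}\le\frac{p(x)}{p(y)}$.

\paragraph{Inferential privacy.}
A \emph{secret} consists of an individual $a$ and two distinct values $z_0,z_1$ that $x_a$ takes with positive probability. For a given secret, $\mu^b$ denotes $\mu(\cdot\mid x_a=z_b)$, regarded as a distribution on $\Omega$.

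\begin{definition}
The \emph{inferential privacy parameter} $\nu_a$ of $\M$ is the supremum of $\ln\bigl(\mu^1(p)/\mu^0(p)\bigr)$ over the secrets of individual $a$ and the nonzero likelihoods $p$ of $\M$.
\end{definition}

By Bayes' rule, $\mu^1(p)/\mu^0(p)$ is the ratio of posterior to prior odds, so this is the definition of \cite{GK}.

\paragraph{Influence.}
Let $\mu_i(\cdot\mid x)$ be the conditional law of record $i$ given the other records $x_{-i}$. When $x_{-i}$ has probability zero, this law may be chosen freely as a function of $x_{-i}$. Our results hold for every choice.

\begin{definition}
The \emph{additive influence} of $j$ on $i$ and the \emph{Dobrushin constant} of $\mu$ are
\[
 c_{ij}=\max_{x\sim_jy}\|\mu_i(\cdot\mid x)-\mu_i(\cdot\mid y)\|,
 \qquad
 \alpha(\mu)=\max_{d(x,y)=1}\ \sum_i\|\mu_i(\cdot\mid x)-\mu_i(\cdot\mid y)\| .
\]
\end{definition}

Thus $\alpha(\mu)\le\max_j\sum_ic_{ij}$. The requirement $\alpha(\mu)<1$ is the form of Dobrushin's condition that limits the influence \emph{of} each record \cite{DS,BD}. For $\mu>0$ we also define $\gamma_{ij}$ and $J_{ij}$ by
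\[
 e^{2\gamma_{ij}}=\max_{x\sim_jy,\;z}\frac{\mu_i(z\mid x)}{\mu_i(z\mid y)},
 \qquad
 e^{4J_{ij}}=\max_{x\sim_jy,\;z,z'}\frac{\mu_i(z\mid x)\,\mu_i(z'\mid y)}{\mu_i(z\mid y)\,\mu_i(z'\mid x)} .
\]
The matrix in \eqref{eq:GK} is $\Gamma=(\gamma_{ij})$. Positivity is no restriction there: if $\Gamma$ is finite, the support of $\mu_i(\cdot\mid x)$ does not depend on $x$, and $\mu>0$ once unused values are discarded. The ratio defining $J_{ij}$ is a conditional odds ratio between records $i$ and $j$, so $J_{ij}=J_{ji}\le\gamma_{ij}$.

Two probabilities whose odds have ratio $e^{4J}\ge1$ can be written as $\frac12(1+\tanh(h\pm J))$. Their difference is
\begin{equation}\label{eq:odds}
 \frac{\sinh 2J}{\cosh 2h+\cosh 2J}\le\tanh J .
\end{equation}
Hence $c_{ij}\le\tanh J_{ij}\le\gamma_{ji}$, and $\alpha(\mu)$ is at most the largest row sum of $\Gamma$.

\section{Distributions with Bounded Additive Influence}\label{sec:main}

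Let $\nu_n^*(\alpha,\eps)$ be the supremum of $\nu_a$ over all finite alphabets, all priors on $n$ records with $\alpha(\mu)\le\alpha$, all individuals $a$, and all $\eps$-differentially private mechanisms. Write $\KL(r\|s)=r\ln\frac rs+(1-r)\ln\frac{1-r}{1-s}$.

\begin{theorem}\label{t:main}
Fix $0<\alpha<1$ and $\eps>0$.
\begin{enumerate}
\item[(a)] If $\alpha e^\eps<1$, then for every $n$,
\[
 \nu_n^*(\alpha,\eps)\le\nu^*(\alpha,\eps):=\ln\frac{(1-\alpha)e^\eps}{1-\alpha e^\eps},
\]
and $\nu_n^*(\alpha,\eps)\to\nu^*(\alpha,\eps)$ as $n\to\infty$.
\item[(b)] If $\alpha e^\eps=1$, then $\nu_n^*(\alpha,\eps)=\frac12\ln n+O(1)$.
\item[(c)] If $\alpha e^\eps>1$, then $\nu_n^*(\alpha,\eps)=\frac n\alpha\KL(\alpha\|e^{-\eps})+\Theta(\ln n)$.
\end{enumerate}
The lower bounds hold for the mechanism that adds Laplace noise to a sum of bits, under exchangeable priors of full support with $c_{ij}=\alpha/n$ for all $i\ne j$.
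\end{theorem}

As $\alpha\to1$ the rate in (c) tends to $\eps$. So for $\alpha\ge1$ the trivial bound $n\eps$ is asymptotically optimal, and the first-order behavior of $\nu_n^*$ is determined for all $\alpha$ and $\eps$. The next theorem takes the network structure into account.

\begin{theorem}\label{t:matrix}
For $t\in[0,1]$, let $K(t)$ be the matrix whose $i$th row is $(e^{t\eps_i}c_{ij})_j$. If $\mu>0$, we may instead use the row $(\tanh J_{ij})_j$ for any fixed set of indices $i$. If $K(1)$ has spectral radius less than $1$, every $\bm\eps$-differentially private mechanism satisfies
\[
 \bm\nu\preceq\int_0^1\bigl(I-K(t)^{\top}\bigr)^{-1}\bm\eps\;dt .
\]
In particular, if $\Gamma$ has spectral radius less than $1$, then $\bm\nu\preceq(I-\Gamma)^{-1}\bm\eps$.
\end{theorem}

Both theorems rest on two lemmas. Fix a secret $(a,z_0,z_1)$ and weights $\omega_i>0$. Let $\F$ be the set of $1$-Lipschitz functions for the metric $d_\omega(x,y)=\sum_i\omega_i\one[x_i\ne y_i]$. For $t\ge0$ put
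\[
 \Lambda_f(t)=\ln\frac{\mu^1(e^{tf})}{\mu^0(e^{tf})},\qquad
 \Lambda(t)=\sup_{f\in\F}\Lambda_f(t).
\]
Thus $\Lambda(t)$ is the worst loss for this secret when the privacy parameters are $t\omega_i$. Given $f$ and $t$, let $\pi^b$ be the posterior distribution, proportional to $\mu^be^{tf}$.

\begin{lemma}\label{l:tight}
The function $\Lambda$ is Lipschitz and $\Lambda(0)=0$. If $\Lambda$ is differentiable at $t>0$, there are a function $f\in\F$ and a random pair $(x,y)$ with marginals $\pi^1$ and $\pi^0$ such that
\[
 f(x)-f(y)=d_\omega(x,y)\ \text{ almost surely},\qquad \Lambda'(t)=\E\,d_\omega(x,y).
\]
If all the weights equal $1$, then $f$ can be taken integer-valued.
\end{lemma}

\begin{proof}
We have $\Lambda_f(0)=0$ and $\Lambda_f'(t)=\pi^1(f)-\pi^0(f)$, which is at most $\sum_i\omega_i$ in absolute value. This proves the first assertion.

Fix $t>0$ and a database $x^\circ$. The functions $p=e^{tf}$ with $f\in\F$ and $f(x^\circ)=0$ form a polytope, defined by $p(x^\circ)=1$ and the smoothness inequalities. The ratio $\mu^1(p)/\mu^0(p)$ of positive linear functions attains its maximum at a vertex $p=e^{tf}$.

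If all weights equal $1$, join two neighboring databases when their values of $p$ have ratio $e^{\pm t}$. This graph is connected. Otherwise we could multiply $p$ by $1\pm\eta$, for small $\eta$, on a component that misses $x^\circ$, and obtain two points of the polytope with midpoint $p$. So in this case $f$ is integer-valued.

Since $\Lambda\ge\Lambda_f$ with equality at $t$, we have $\Lambda'(t)=\pi^1(f)-\pi^0(f)$. For $g\in\F$, the function $s\mapsto\Lambda_{f+s(g-f)}(t)$ on $[0,1]$ is maximized at $0$. Differentiating there gives $\pi^1(g)-\pi^0(g)\le\pi^1(f)-\pi^0(f)$. By duality, some coupling satisfies $\E\,d_\omega(x,y)=\E[f(x)-f(y)]$. As $f(x)-f(y)\le d_\omega(x,y)$ always, equality holds almost surely.
\end{proof}

\begin{lemma}\label{l:site}
For the pair in Lemma~\ref{l:tight}, let $m_j=\Pr(x_j\ne y_j)$. Fix $i\ne a$, and put $\lambda=e^{t\omega_i}$ and $s_i=\|\mu_i(\cdot\mid x)-\mu_i(\cdot\mid y)\|$. Then:
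\begin{enumerate}
\item[(i)] $m_i\le\lambda\,\E s_i$.
\item[(ii)] If $\mu>0$, then $m_i\le\sum_j\tanh(J_{ij})\,m_j$.
\item[(iii)] If all weights equal $1$ and $f$ is integer-valued, then $m_i\le\E\,\psi(s_i)$, where $\psi(s)=\frac{\lambda s}{1+(\lambda-1)s}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (i)]
For a database $x$, write $P_x=\mu_i(\cdot\mid x)$ and $u_x(z)=e^{tf(z,x_{-i})}$. Since $i\ne a$, the conditional law of record $i$ under either posterior is proportional to $P_x(z)u_x(z)$. Therefore
\[
 V(x)=P_x(u_x)/u_x(x_i)
\]
has mean $1$ under both $\pi^1$ and $\pi^0$.

Let $(x,y)$ be in the support of the coupling, and let $\Delta=\one[x_i\ne y_i]$. Put $u=u_x$ and $v=e^{t(d_\omega(x,y)-\omega_i\Delta)}u_y$. Because $f\in\F$ and $f(x)-f(y)=d_\omega(x,y)$,
\begin{equation}\label{eq:uv}
 u\le v,\qquad \max u\le\lambda\min u,\qquad \max v\le\lambda\min v,\qquad u(x_i)=\lambda^{\Delta}v(y_i).
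\end{equation}
It follows that $P_x(u)\le P_x(v)\le P_y(v)+s_i(\lambda-1)\min v$, and so
\[
 V(x)-V(y)\le\frac{\lambda^{-\Delta}s_i(\lambda-1)\min v-(1-\lambda^{-\Delta})P_y(v)}{v(y_i)} .
\]
If $\Delta=0$, the right side is at most $(\lambda-1)s_i$. If $\Delta=1$, then $\lambda v(y_i)=u(x_i)\le\lambda\min v$, so $v(y_i)=\min v$ and the right side is at most $(1-\lambda^{-1})(s_i-1)$. In both cases
\[
 V(x)-V(y)\le(1-\lambda^{-1})(\lambda s_i-\Delta).
\]
The left side has expectation zero, which proves (i).
\end{proof}

Parts (ii) and (iii) use a different test function and are proved in Appendix~\ref{app:site}.

\begin{proof}[Proof of Theorem~\ref{t:matrix}]
Take $\omega_i=\eps_i$, and let $t\in(0,1)$ be a point where $\Lambda$ is differentiable. The triangle inequality gives $\E s_i\le\sum_jc_{ij}m_j$. Since $m_a=1$, Lemma~\ref{l:site} yields $\bm m\preceq\bm e_a+K(t)\bm m$, where $\bm e_a$ is the $a$th unit vector. We have $0\le K(t)\le K(1)$ entrywise, so iteration gives $\bm m\preceq\sum_{k\ge0}K(t)^k\bm e_a$. Hence
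\[
 \Lambda'(t)=\bm\eps^\top\bm m\le\bm\eps^\top(I-K(t))^{-1}\bm e_a .
\]
Integrate over $[0,1]$ and maximize over $z_0,z_1$. For the last assertion, take $K=(\tanh J_{ij})$ and use $K^\top=K\le\Gamma$ entrywise.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}(a)]
Take all weights equal to $1$. Passing from $x$ to $y$ one record at a time shows that $\sum_is_i\le\alpha\,d(x,y)$. By Lemmas~\ref{l:tight} and~\ref{l:site}(i), for almost every $t$,
\[
 \Lambda'(t)=1+\sum_{i\ne a}m_i\le1+\alpha e^t\Lambda'(t).
\]
Therefore $\Lambda(\eps)\le\int_0^\eps(1-\alpha e^t)^{-1}dt=\nu^*(\alpha,\eps)$.
\end{proof}

The other upper bounds are proved in Appendix~\ref{app:upper}, and the lower bounds in Appendix~\ref{app:lower}.

Recall that $\M$ is \emph{$(\eps,\delta)$-differentially private} if its likelihoods satisfy $p(x)\le e^\eps p(y)+\delta$ whenever $d(x,y)=1$. The following corollary treats these mechanisms. It also shows that a weaker guarantee, still independent of $n$, survives beyond the threshold.

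\begin{corollary}\label{c:approx}
Let $\alpha(\mu)\le\alpha<1$, let $\M$ be $(\eps,\delta)$-differentially private, and put $\delta'=\delta/(e^\eps-1)$. For any secret and any set $S$ of outcomes, the probabilities $P_b=\Pr(\M(x)\in S\mid x_a=z_b)$ satisfy
\begin{align}
 P_1&\le e^{\nu^*(\alpha,\eps)}P_0+\frac{\delta}{1-\alpha e^\eps}
   &&\text{if }\alpha e^\eps<1,\label{eq:ap1}\\
 P_1&\le e^{\nu^*(\alpha,\theta\eps)}(P_0+\delta')^\theta
   &&\text{if }0<\theta\le1\text{ and }\alpha e^{\theta\eps}<1.\label{eq:ap2}
\end{align}
\end{corollary}

\begin{proof}
Let $p$ be the likelihood of $S$. Then $p+\delta'$ is $\eps$-smooth or identically zero. So $P_1+\delta'\le e^{\nu^*(\alpha,\eps)}(P_0+\delta')$, which rearranges to \eqref{eq:ap1}. Applying Theorem~\ref{t:main}(a) to $(p+\delta')^\theta$, and using $p\le1$ and Jensen's inequality, we get
\[
 P_1\le\mu^1\bigl((p+\delta')^\theta\bigr)
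 \le e^{\nu^*(\alpha,\theta\eps)}\mu^0\bigl((p+\delta')^\theta\bigr)
 \le e^{\nu^*(\alpha,\theta\eps)}(P_0+\delta')^\theta.\qedhere
\]
\end{proof}

Appendix~\ref{app:lower} shows that the coefficient of $\delta$ in \eqref{eq:ap1} is optimal, and that \eqref{eq:ap2} fails with every constant when $\alpha e^{\theta\eps}>1$.

\begin{remark}
Limiting the influence \emph{on} each record, that is, the row sums of $(c_{ij})$, is not enough. Let $x_a=1$ with probability $\xi$. Given $x_a=0$ or $1$, let the other bits be independent with mean $(1-\alpha)/2$ or $(1+\alpha)/2$, respectively. For small $\xi$ all row sums are at most $\alpha$, but $p(x)=\exp(\eps\sum_ix_i)$ gives a loss linear in $n$.
\end{remark}

\section{Distributions with Bounded Susceptibility}\label{sec:susc}

We now look for a condition that is necessary as well as sufficient. A \emph{pinning} $\tau$ is an event of positive probability that fixes the values of some of the records, possibly none. Let $\hat\nu$ be the largest inferential privacy parameter of $\M$ over all priors $\mu(\cdot\mid\tau)$ and all unpinned individuals. Pinning does not increase the Dobrushin constant, so Theorem~\ref{t:main}(a) bounds $\hat\nu$ too.

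\begin{definition}
For a pinning $\tau$ and a secret of $\mu(\cdot\mid\tau)$, let $\mu^b=\mu(\cdot\mid\tau,x_a=z_b)$, with marginals $\mu^b_{(i)}$. The \emph{susceptibility} $\chi(\mu)$ is the maximum of $\sum_i\|\mu^1_{(i)}-\mu^0_{(i)}\|$ over pinnings and secrets. The \emph{coupling constant} $\chi^*(\mu)$ is the maximum Wasserstein distance between $\mu^1$ and $\mu^0$ in the Hamming metric.
\end{definition}

We assume that $\mu$ is not a point mass. Then $1\le\chi\le\chi^*$, with equality for independent records. A bound on $\chi^*$ is known as coupling independence \cite{CZ}.

Call a mechanism with countably many outcomes \emph{local} if the likelihood of each single outcome has the form $\prod_ip_i(x_i)$. Randomized response is an example, as is the full transcript of an interactive protocol in the local model. Uniformly over $1$-Lipschitz $f$, we have $\Lambda_f(\eps)=\eps(\mu^1(f)-\mu^0(f))+O(n^2\eps^2)$. So for a fixed prior, as $\eps\to0$, the worst value of $\hat\nu/\eps$ tends to $\chi^*$ over all mechanisms and to $\chi$ over local ones. No guarantee can have a smaller slope.

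A prior on $\{0,1\}^n$ is \emph{positively affiliated} if $\mu(x\vee y)\mu(x\wedge y)\ge\mu(x)\mu(y)$ for all $x,y$.

\begin{theorem}\label{t:local}
Let $\M$ be $\eps$-differentially private. If $\M$ is local, or if $\mu$ is positively affiliated, then
\[
 1-e^{-\hat\nu}\le\chi(\mu)\,(1-e^{-\eps}).
\]
\end{theorem}

In particular, $\hat\nu\le2\chi\eps$ for $\eps\le1/(2\chi)$. So in both settings, a family of priors admits a uniform guarantee $\hat\nu=O(\eps)$ for small $\eps$ if and only if its susceptibility is bounded. The formula is optimal for every value of $\chi$. Indeed, letting $\eps\to0$ in Theorem~\ref{t:main}(a) shows that $\alpha(\mu)\le\alpha$ implies $\chi\le1/(1-\alpha)$, and the lower bound in Appendix~\ref{app:lower} uses a product likelihood and a positively affiliated prior.

\begin{proof}
Suppose that $\M$ is local. It is enough to treat single outcomes, whose likelihoods are proportional to $e^{\eps f}$ with $f(x)=\sum_if_i(x_i)$ and $0\le f_i\le1$. In this proof, let $\Lambda(t)$ be the maximum of $\Lambda_f(t)$ over such $f$ \emph{and over all pinnings and secrets}. As before, $\Lambda$ is Lipschitz and $\Lambda(0)=0$. Fix a point $t>0$ of differentiability and a maximizing choice, and put $p=e^{tf}$. Then
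\begin{equation}\label{eq:locder}
 \Lambda'(t)=\pi^1(f)-\pi^0(f)\le1+\sum_{i\ne a}\|\pi^1_{(i)}-\pi^0_{(i)}\| .
\end{equation}
Let $i\ne a$ be unpinned. When $\mu^b_{(i)}(z)>0$, define
\[
 r^b(z)=\frac{\pi^b_{(i)}(z)}{\mu^b_{(i)}(z)}=\frac{\mu^b(p\mid x_i=z)}{\mu^b(p)} .
\]
We use maximality twice. First, pin $x_a=z_1$ and consider the secrets of individual $i$. This shows that any two values of $r^1$ have ratio at most $e^{\Lambda(t)}$. Their mean is $1$, so $r^1\le e^{\Lambda(t)}$. Second, pin $x_i=z$ and keep the original secret. This cannot increase the loss, so $r^1(z)\le r^0(z)$ whenever both are defined. Therefore
\[
 \pi^1_{(i)}(z)-\pi^0_{(i)}(z)\le e^{\Lambda(t)}\bigl(\mu^1_{(i)}(z)-\mu^0_{(i)}(z)\bigr)_+ .
\]
This inequality also holds if $\mu^0_{(i)}(z)=0$, by the first observation, and trivially if $\mu^1_{(i)}(z)=0$. Summing over $z$ and $i$ in \eqref{eq:locder} gives $\Lambda'\le1+(\chi-1)e^{\Lambda}$ almost everywhere. Hence $e^t(e^{-\Lambda(t)}+\chi-1)$ is nondecreasing. Comparing its values at $0$ and $\eps$ proves the claim.

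For a positively affiliated prior, \cite[Theorem 3.4]{GK} states that $\mu^1(p)/\mu^0(p)$ is maximized over $\eps$-smooth $p$ by one of the two functions $\exp(\pm\eps\sum_ix_i)$. These are product functions, and pinning preserves positive affiliation, so the bound just proved applies.
\end{proof}

It is natural to conjecture that the same bound holds for all mechanisms and all priors, with $\chi^*$ in place of $\chi$. This is false, and no other function of $\chi^*$ and $\eps$ bounds the loss either.

\begin{theorem}\label{t:counter}
For all $\eps,\eta,A>0$ there are a prior of full support with $\chi^*(\mu)\le1+\eta$, an individual $a$, and an $\eps$-differentially private mechanism with $\nu_a\ge A$.
\end{theorem}

The construction, given in Appendix~\ref{app:counter}, arranges parity statistics on many nested scales. One mechanism can bias all the scales at once. Under a pinning, however, free records at one scale randomize the parities at the next, so a first-order test can exploit only about one scale at a time.

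\section{Conclusion}

The additive form of Dobrushin's condition suffices for inferential privacy exactly when $\eps<\ln(1/\alpha)$, and Theorem~\ref{t:main} gives the optimal guarantee. Two questions are not settled here.

\noindent\textbf{Binary records:} The priors in Theorem~\ref{t:counter} use large alphabets. For binary records, does a bound on $\chi^*$ imply $\hat\nu=O(\eps)$ for all mechanisms and all small $\eps$, uniformly in $n$?

\noindent\textbf{Finer bounds:} In Theorem~\ref{t:main}(c), our proofs place the coefficient of $\ln n$ between $\frac12$ and $1$ without determining it. We also do not claim that Theorem~\ref{t:matrix} is optimal for each particular matrix $(c_{ij})$. How much better can the guarantee be on a sparse network?

\appendix

\section{Appendix to \S\ref{sec:main}: Distributions with Bounded Additive Influence}

\subsection{Proof of Lemma~\ref{l:site}(ii) and (iii)}\label{app:site}

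We keep the notation of part (i). For a database $x$, define the top and bottom sets
\[
 T_x=\{z:u_x(z)=\lambda\min u_x\},\qquad B_x=\{z:\lambda u_x(z)=\max u_x\}.
\]
They depend only on $x_{-i}$. If $\max u_x=\lambda\min u_x$, they are the sets of maximizers and minimizers of $u_x$. Otherwise both are empty. With the convention $0/0=0$, put
\[
 q_x=\frac{\lambda P_x(T_x)}{\lambda P_x(T_x)+P_x(B_x)},\qquad
 U(x)=\begin{cases}1-q_x&\text{if }x_i\in T_x,\\ -q_x&\text{if }x_i\in B_x,\\ 0&\text{otherwise.}\end{cases}
\]
Under either posterior, the conditional mean of $U$ given $x_{-i}$ is proportional to $\lambda P_x(T_x)(1-q_x)-P_x(B_x)q_x=0$. Hence $\E[U(x)-U(y)]=0$.

Let $\phi=\sum_j\tanh(J_{ij})\one[x_j\ne y_j]$ in case (ii), and $\phi=\psi(s_i)$ in case (iii). It suffices to prove that, on the support of the coupling,
\begin{equation}\label{eq:U}
 U(x)-U(y)\ge\Delta-\phi .
\end{equation}

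If $x_i=y_i$ and this value lies in neither $B_x$ nor $T_y$, then $U(x)\ge0\ge U(y)$ and \eqref{eq:U} holds. In each remaining case, \eqref{eq:uv} gives $\max u\ge\lambda\min v$:
\begin{itemize}
\item if $x_i\ne y_i$, then $u(x_i)=\lambda v(y_i)$;
\item if $x_i=y_i=z\in B_x$, then $\max u=\lambda u(z)=\lambda v(z)$;
\item if $x_i=y_i=z\in T_y$, then $u(z)=v(z)=\lambda\min v$.
\end{itemize}
Combined with \eqref{eq:uv}, this forces $\max u=\max v=\lambda\min u=\lambda\min v$. Since $u\le v$, we obtain $T_x\subseteq T_y$ and $B_y\subseteq B_x$, and all four sets are nonempty. In the three cases we have, respectively, $x_i\in T_x$ and $y_i\in B_y$; $z\in B_x\cap B_y$; and $z\in T_x\cap T_y$. So in each case
\[
 U(x)-U(y)=\Delta-(q_x-q_y).
\]
It remains to show that $q_x-q_y\le\phi$.

In case (ii), put $J=\sum_jJ_{ij}\one[x_j\ne y_j]$. Changing one record at a time gives $P_x(z)P_y(z')\le e^{4J}P_y(z)P_x(z')$ for all $z,z'$. Therefore
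\[
 \frac{q_x}{1-q_x}\le\frac{\lambda P_x(T_y)}{P_x(B_y)}\le e^{4J}\frac{q_y}{1-q_y}.
\]
By \eqref{eq:odds} and the subadditivity of $\tanh$ on $[0,\infty)$, we get $q_x-q_y\le\tanh J\le\phi$.

In case (iii), $u$ and $v$ take only two values, because $f$ is integer-valued. So $B_x$ and $B_y$ are the complements of $T_x$ and $T_y$. On $[0,\infty)$ the function $\psi$ is increasing and concave with $\psi(0)=0$, hence subadditive. Thus
\[
 q_x=\psi(P_x(T_x))\le\psi(P_y(T_y)+s_i)\le q_y+\psi(s_i),
\]
which completes the proof. \qed

\subsection{Upper bounds at and beyond the threshold}\label{app:upper}

Let $t_c=\ln(1/\alpha)$, and assume $\eps\ge t_c$ and $n\ge2$. Define
\[
 \sigma(t)=\frac{\alpha e^t-1}{\alpha(e^t-1)},\qquad
 \mathcal R=\int_{t_c}^\eps\sigma(t)\,dt
 =\eps+\ln\alpha-\frac{1-\alpha}{\alpha}\ln\frac{1-e^{-\eps}}{1-\alpha}
 =\frac1\alpha\KL(\alpha\|e^{-\eps}).
\]
Take all weights equal to $1$. At a point $t>0$ of differentiability, put
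\[
 w=\Lambda'(t)\ge1,\qquad \kappa=\alpha e^t-1,\qquad \beta=\frac{\alpha(e^t-1)}{n-1}.
\]
Lemma~\ref{l:site}(iii), Jensen's inequality and the bound $\sum_i\E s_i\le\alpha w$ give
\[
 w-1\le(n-1)\,\psi\Bigl(\frac{\alpha w}{n-1}\Bigr)=\frac{\alpha e^tw}{1+\beta w},
 \qquad\text{that is,}\qquad \beta(w-1)\le\kappa+\frac1w .
\]
If $\kappa<0$, this implies both $w\le1/|\kappa|$ and $\beta(w-1)^2\le1$. If $\kappa>0$, the number $r=w-1-\kappa/\beta$ satisfies $\beta rw\le1$ and $w\ge\max(r,\kappa/\beta)$, so $r\le\min(\beta^{-1/2},1/\kappa)$. In both cases
\[
 \Lambda'(t)\le1+(n-1)\,\sigma(t)_++\min\bigl(\beta^{-1/2},1/|\kappa|\bigr).
\]
For $|t-t_c|\le n^{-1/2}$ use $\beta^{-1/2}=O(\sqrt n)$, and elsewhere use $1/|\kappa|\le1+1/|t-t_c|$. The last term then contributes at most $\frac12\ln n+O(1)$ to the integral on each side of $t_c$. Hence $\Lambda(t_c)\le\frac12\ln n+O(1)$, and $\Lambda(\eps)\le n\mathcal R+\ln n+O(1)$ for $\eps>t_c$. The implied constants depend only on $\alpha$ and $\eps$. \qed

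\subsection{Lower bounds}\label{app:lower}

We use the infection model of \S\ref{sec:intro}. Write $|x|=\sum_ix_i$ for $x\in\{0,1\}^n$. For $0<\eta<1-\alpha$, put $\varphi_l=\eta+\alpha l/n$ and
\[
 \mu(x)\propto\prod_{l=0}^{|x|-1}\frac{\varphi_l}{1-\varphi_l}.
\]
A bit equals $1$ with conditional probability $\varphi_l$ when $l$ of the others do. So $c_{ij}=\alpha/n$ for $i\ne j$, and $\alpha(\mu)\le\alpha$. The prior is positively affiliated because $\ln\mu$ is a convex function of $|x|$.

Take the secret $z_0=0$, $z_1=1$, and let $\eta\to0$. Then $\mu^0$ converges to the point mass at the zero database. Under $\mu^1$, the probability that $|x|=k+1$ becomes proportional to
\[
 W_k=\binom{n-1}{k}\prod_{l=1}^k\frac{\alpha l}{n-\alpha l}
 =\prod_{l=1}^k\frac{\alpha(n-l)}{n-\alpha l}\le\alpha^k,\qquad 0\le k<n .
\]
Let the mechanism release $|x|$ plus Laplace noise of scale $1/\eps$. The set $[n,\infty)$ has likelihood proportional to $e^{\eps|x|}$. Since $\sum_kW_k\le1/(1-\alpha)$,
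\begin{equation}\label{eq:lower}
 e^{\nu_n^*(\alpha,\eps)}\ge(1-\alpha)e^\eps\sum_{k=0}^{n-1}W_ke^{\eps k}.
\end{equation}
For fixed $k$ we have $W_k\to\alpha^k$ as $n\to\infty$. By Fatou's lemma, $\liminf_n\nu_n^*\ge\nu^*$ when $\alpha e^\eps<1$. This finishes part (a) of Theorem~\ref{t:main}.

Now let $\eps\ge t_c$. We have $W_ke^{\eps k}=\exp\sum_{l=1}^kh(l/n)$, where
\[
 h(s)=\eps-\ln\frac{1-\alpha s}{\alpha(1-s)}=\eps-\sigma^{-1}(s).
\]
The function $h$ is smooth and decreasing on $[0,1)$ and vanishes at $s^*=\sigma(\eps)\in[0,1)$. Computing the area under the graph of $\sigma$ in two ways gives $\int_0^{s^*}h=\mathcal R$. For $ns^*\le k\le ns^*+\sqrt n$ and large $n$,
\[
 \sum_{l=1}^kh(l/n)=n\int_0^{k/n}h+O(1)=n\mathcal R+O(1),
\]
because $h$ is monotone and $|h|=O(n^{-1/2})$ on $[s^*,k/n]$. Summing over these $k$ in \eqref{eq:lower} gives $\nu_n^*\ge n\mathcal R+\frac12\ln n-O(1)$. This finishes parts (b) and (c). \qed

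\paragraph{Sharpness of Corollary~\ref{c:approx}.}
As $\eta\to0$ and then $n\to\infty$, the law of $|x|$ under $\mu^1$ converges to that of $G$, where $\Pr(G=k)=(1-\alpha)\alpha^{k-1}$ for $k\ge1$.

For \eqref{eq:ap1}, output one bit that equals $1$ with probability $p(x)=\min\{\frac12,\delta'(e^{\eps|x|}-1)\}$. For neighboring $x,y$,
\[
 p(x)-p(y)\le(e^\eps-1)p(y)+\delta\le(e^\eps-1)(1-p(x))+\delta,
\]
so this mechanism is $(\eps,\delta)$-differentially private. In the limit, $P_0=0$ and $P_1=\E\min\{\frac12,\delta'(e^{\eps G}-1)\}$. By monotone convergence, $P_1/\delta\to1/(1-\alpha e^\eps)$ as $\delta\to0$.

For \eqref{eq:ap2}, use the Laplace mechanism and $S=[k,\infty)$. In the limit, $P_0=\frac12e^{-\eps k}$ and $P_1\ge\frac12\alpha^{k-1}$. If $\alpha e^{\theta\eps}>1$, then $P_1/P_0^\theta$ is unbounded in $k$.

\section{Appendix to \S\ref{sec:susc}: Distributions with Bounded Susceptibility}\label{app:counter}

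\subsection{A covariance estimate for parities}

\begin{lemma}\label{l:cov}
Let $x_1,\dots,x_m$ be independent and uniform on $[N]\times\{0,1\}$. Call the two components of a record its type and its bit. Select $k$ distinct types, and for each selected type $j$ fix a set $B_j\subseteq[m]$. Let $s_j$ be the sum modulo $2$ of the bits of the records in $B_j$ that have type $j$. If $h\ge0$ is a function of these $k$ parities and $F$ is $1$-Lipschitz in the Hamming metric, then
\[
 \Cov(h,F)\le5k\sqrt{\E h^2}.
\]
\end{lemma}

\begin{proof}
Let $\partial_ih=\E[h\mid x_{\le i}]-\E[h\mid x_{<i}]$, and define $\partial_iF$ likewise. By independence $|\partial_iF|\le1$, so
\[
 \Cov(h,F)=\sum_i\E[\partial_ih\,\partial_iF]\le\sum_i\E|\partial_ih|.
\]
Obtain $x'$ from $x$ by resampling record $i$. Then $\partial_ih=\E[h(x)-h(x')\mid x_{\le i}]$.

Say that a selected type $j$ is \emph{exposed at $i$} if $i\in B_j$ and no later record in $B_j$ has type $j$. Let $E_i$ be the event that the type of $x_i$ or of $x_i'$ is exposed at $i$. Condition on $x_{\le i}$, on $x_i'$, and on the types of the later records; this determines $E_i$. Outside $E_i$, every parity that can differ between $x$ and $x'$ contains a later uniform bit that enters no other parity. So $h(x)$ and $h(x')$ have the same conditional law. By the symmetry between $x$ and $x'$,
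\[
 \E|\partial_ih|\le\E\bigl[(h(x)+h(x'))\one_{E_i}\bigr]=2\,\E\bigl[h(x)\Pr(E_i\mid x)\bigr].
\]
Let $G_j$ be the number of indices at which $j$ is exposed. At most one of these indices holds a record of type $j$, so
\[
 \sum_i\Pr(E_i\mid x)\le k+\frac1N\sum_jG_j .
\]
Each $G_j$ is a truncated geometric variable with success probability $1/N$, so $\E G_j^2\le2N^2$. The Cauchy--Schwarz inequality now gives $\Cov(h,F)\le2(1+\sqrt2)k\sqrt{\E h^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:counter}}

\paragraph{The likelihood.}
Let $Q$ be a large integer, and put $L=Q^2$ and $N=LQ$. Let $D$ be an integer that is large in terms of $Q$. Below, $o(1)$ refers to $D\to\infty$ with $Q$ fixed.

The individuals other than $a$ are the leaves of a complete $D$-ary tree of height $L$. For $\ell\in[L]$, a \emph{block of level $\ell$} is the set of leaves below a vertex of height $\ell$. Let $B_\ell(v)$ be the block of level $\ell$ that contains the leaf $v$. Each leaf holds a type in $[L]\times[Q]$ and a bit. Let $\rho$ be the uniform distribution on the records of the leaves.

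For a block $B$ of level $\ell$ and $q\in[Q]$, let $s_{B,q}\in\{0,1\}$ be the parity of the bits in $B$ whose type is $(\ell,q)$. Call this parity \emph{empty} if there are no such bits. Each record enters exactly one parity, so changing a record changes at most two parities. Hence
\[
 p=\exp\Bigl(\frac\eps2\sum_{B,q}s_{B,q}\Bigr)
\]
is $\eps$-smooth. Let $\pi$ be the distribution proportional to $\rho p$.

Given the types, the parities are independent under both $\rho$ and $\pi$. An empty parity is $0$. A nonempty one equals $1$ with probability $\frac12$ under $\rho$, and with probability $\beta=1/(1+e^{-\eps/2})$ under $\pi$. Call a block \emph{lit} if at least $Q(\frac12+\beta)/2$ of its $Q$ parities equal $1$, and put $\zeta=\exp(-Q(\beta-\frac12)^2/2)$. By Hoeffding's inequality, a block is lit with probability at most $\zeta$ under $\rho$. If none of its parities is empty, it is lit with conditional probability at least $1-\zeta$ under $\pi$.

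\paragraph{A statistic that the likelihood moves.}
Define
\[
 g_v=\frac1L\max\{k\in\{0,\dots,L\}:B_1(v),\dots,B_k(v)\text{ are all lit}\},
\]
and let $g\in[0,1]$ be the average of $g_v$ over the leaves. Let $\mathcal E$ be the event that no parity is empty. Then $\rho(\mathcal E^c)\le ND^L(1-1/N)^D=o(1)$. The conditional $\rho$-mean of $p$ given the types takes its maximum value on all of $\mathcal E$, so $\pi(\mathcal E)\ge\rho(\mathcal E)$. For large $Q$ and $D$ it follows that
\begin{equation}\label{eq:gap}
 \rho(g)\le\zeta,\qquad \pi(g)\ge(1-L\zeta)\,\pi(\mathcal E)\ge\tfrac12 .
\end{equation}

\paragraph{The statistic is insensitive to first order.}
Let $\kappa$ be the supremum of $\Cov_{\rho_\tau}(g,F)$ over all pinnings $\tau$ of leaves and all $1$-Lipschitz $F$, where $\rho_\tau=\rho(\cdot\mid\tau)$. We claim that
\begin{equation}\label{eq:kappa}
 \kappa\le5/Q+5Q^3\sqrt\zeta+o(1).
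\end{equation}
Fix $\tau$; we may assume that some leaf is free. Pinned records only shift parities by constants, so Lemma~\ref{l:cov} applies to the free records. For a leaf $v$, let $\ell$ be the least level such that $B_\ell(v)$ contains a free leaf. Under $\rho_\tau$, either $g_v$ is constant or
\[
 g_v=\frac{\ell-1}{L}+\frac1L\one[B_\ell(v)\text{ is lit}]+h_v,
 \qquad 0\le h_v\le\one[B_{\ell+1}(v)\text{ is lit}],
\]
with $h_v=0$ if $\ell=L$. The middle term depends on $Q$ parities, so its covariance with $F$ is at most $5Q/L=5/Q$. The function $h_v$ depends on at most $N$ parities, all of distinct types.

Suppose that $B_{\ell+1}(v)$ has at least $\sqrt D$ free leaves. Then each of its parities contains a free bit, except with total probability at most $Q(1-1/N)^{\sqrt D}$. So the block is lit with probability at most $\zeta+o(1)$, and $\Cov(h_v,F)\le5N\sqrt\zeta+o(1)$.

If $B_{\ell+1}(v)$ has fewer than $\sqrt D$ free leaves, call $v$ \emph{exceptional} and use $\Cov(h_v,F)\le5N$. In such a block, fewer than $\sqrt D$ of the $D$ sub-blocks of level $\ell$ contain a free leaf. Summing over $\ell$, the fraction of exceptional leaves is at most $L/\sqrt D=o(1)$. Averaging over $v$ proves \eqref{eq:kappa}, uniformly in $\tau$ and $F$.

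Since $\zeta$ is exponentially small in $Q$, we can make both $\kappa$ and $\zeta$ arbitrarily small by choosing first $Q$ and then $D$.

\paragraph{The prior.}
Let $R=4e^A$ and $\xi>0$. Individual $a$ holds a bit. With $x$ denoting the records of the leaves, let $\mu$ be proportional to the weights
\[
 \rho(x)\ \text{ when }x_a=0,\qquad \xi\,(1+Rg(x))\,\rho(x)\ \text{ when }x_a=1 .
\]
This prior has full support. If $R\zeta\le1$, then \eqref{eq:gap} gives
\[
 \frac{\mu^1(p)}{\mu^0(p)}=\frac{1+R\,\pi(g)}{1+R\,\rho(g)}\ge\frac R4=e^A .
\]
So the one-bit mechanism associated with $p$ in \S\ref{sec:def} has $\nu_a\ge A$.

It remains to bound $\chi^*(\mu)$. Pin any set of leaves by $\tau$, and either pin $x_a$ or leave it free. The law of the leaves then has density proportional to $1+R'g$ with respect to $\rho_\tau$, for some $R'\in[0,R]$. By duality, its Wasserstein distance from $\rho_\tau$ is
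\[
 \sup_F\frac{R'\Cov_{\rho_\tau}(g,F)}{1+R'\rho_\tau(g)}\le R\kappa .
\]
For the secret of $a$, the distance between $\mu^1$ and $\mu^0$ is therefore at most $1+R\kappa$. For a secret of a leaf, the two corresponding pinnings of $\rho$ are at distance $1$. Moreover, if $x_a$ is free, it equals $1$ with conditional probability at most $\xi(1+R)$. By the triangle inequality,
\[
 \chi^*(\mu)\le1+2R\kappa+2\xi(1+R).
\]
This is at most $1+\eta$ once $\kappa$ and $\xi$ are small enough. \qed

\end{document}
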